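\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\mf}{\mathbf{f}}
\newcommand{\mg}{\mathbf{g}}
\newcommand{\val}{\mathit{val}}
\newcommand{\lead}{\mathit{lead}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Integer Reachability for Data VASS is 2NExpTime-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Data vector addition systems with states (data VASS) have registers, which store values from an infinite domain and compare them for equality, and counters indexed by such values. Their integer reachability problem, in which counters may become negative, was recently shown to be decidable. We determine its complexity. The problem is 2NExpTime-complete, and it is NExpTime-complete for every fixed number $k\geq 12$ of registers. The upper bounds come from a transformation that removes data values from a run, one at a time, until doubly exponentially many remain. The lower bound shows that this many values can be forced, even though the counters are inspected only at the end of the run.
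\end{abstract}

\section{Introduction}

Reachability in Petri nets, or equivalently in vector addition systems with states (VASS), is Ackermann-complete \cite{LS19,CO21,Ler21}. It is therefore common to study relaxations that keep every real run and admit some spurious ones. Relaxations matter even more when tokens carry data, since then coverability is already Ackermann-hard \cite{LT17}. This paper determines the cost of the integer relaxation in the presence of data and registers.

{\it Integer reachability.} In the integer semantics a counter may drop below zero. A run has to respect the control structure, but only its total effect on the counters matters. For VASS without data, reachability then becomes NP-complete \cite{HH14}. Hofman, Leroux and Totzke \cite{HLT17} showed that it remains in NP for the unordered data Petri nets of \cite{LNORW08}. Later work treated ordered data \cite{HL18} and tuples of data \cite{HR21}. These three results concern nets without control states, where the order of the steps is irrelevant.

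{\it Data VASS.} A data VASS \cite{KL24} is controlled by a register automaton \cite{KF94} and has a copy of each counter for every data value. Under the usual semantics a register can be replaced by a token. Under the integer semantics this fails, because the token could be consumed before it is produced. Integer reachability for data VASS is thus a separate problem. Guttenberg, Kami\'nski and Lasota \cite{GKL26} recently proved it decidable. To our knowledge, its exact complexity has been open. The immediate lower bounds are NP-hardness, from \cite{HH14}, and PSpace-hardness when transitions have succinct guards, from register automata \cite{DL09}.

{\it Our contribution.} We prove that integer reachability for data VASS is 2NExpTime-complete. With any fixed number $k\geq12$ of registers it is NExpTime-complete. The proofs do not rely on \cite{GKL26}.

For the upper bound we limit the number of data values, as Gupta, Shah, Akshay and Hofman \cite{GSAH19} did for continuous reachability. To remove a data value from a run, they replace it by other values, chosen separately at each occurrence. They restore the effect by cutting steps into equal fractions and rotating data among the fractions. Repeating this bounds the number of values and reduces the problem to a model without data.

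In our setting steps cannot be cut into fractions. Moreover, an occurrence of a value is a whole period spent in the registers, which may be arbitrarily long. We look for equal pieces that are already present in the run. A pumping argument first makes all but a few of these periods short. Short periods have few possible effects, so we can exchange data between periods of equal effect. This last step is also related to the merging of histogram columns in \cite{HLT17}. The pumping argument uses the subset-sum pigeonhole of Eisenbrand and Shmonin \cite{ES06} and a selection in the style of the sunflower lemma \cite{ER60}.

For the lower bound, the obstacle is that a data VASS cannot ask for a globally fresh value. If a run uses one value for two purposes, then two linear constraints collapse into their sum. We design an \emph{audit} that makes such reuse impossible. We then apply it level by level, squaring the range of the simulated variables each time, as in Lipton's construction \cite{Lip76}.

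{\it Consequences for verification.} Our bound specifies a finite data domain on which an integer programming solver gives an exact answer. It also identifies the number of registers as the source of the second exponential. As a further application, we show that it is 2NExpTime-complete to decide whether two register automata accept words that are permutations of each other.

\section{Preliminaries}\label{sec:prelim}

We fix a countably infinite set $\D$ of \emph{data values}, denoted by $\alpha,\beta,\gamma$. A \emph{data vector} of dimension $d$ is a function $\mg:\D\to\Z^d$ whose \emph{support} $\{\alpha\mid\mg(\alpha)\neq0\}$ is finite. Data vectors are added pointwise. For a vector or a data vector, $\|\cdot\|$ is the largest absolute value of an entry. Intervals are intervals of integers. NExpTime and 2NExpTime denote nondeterministic time $2^{\mathrm{poly}(n)}$ and $2^{2^{\mathrm{poly}(n)}}$. Hardness refers to polynomial-time many-one reductions.

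We use two known results.

\begin{proposition}[\cite{HH14}]\label{prop:zvass}
The following problem is in NP. Given a finite directed graph with edges labelled by integer vectors in binary, two vertices and a target vector, decide whether some walk from the first vertex to the second has the target as the sum of its labels. The dimension is part of the input.
\end{proposition}

A \emph{tiling instance} consists of a finite set $\Theta$ of tiles, relations $H_1,H_2\subseteq\Theta^2$, a number $n$ in unary, and a word $w\in\Theta^*$ of length at most $n$. A \emph{tiling of side $M$} is a map $f:(\Z/M\Z)^2\to\Theta$ such that $f(0,0)f(1,0)\cdots$ begins with $w$ and, for all $a,b$,
\[
(f(a,b),f(a+1,b))\in H_1,\qquad (f(a,b),f(a,b+1))\in H_2 .
\]
The next statement is the standard consequence of \cite[Theorem~6.1.2]{BGG97}.

\begin{proposition}\label{prop:tiling}
The existence of a tiling of side $2^{2^n}$ is 2NExpTime-hard. The existence of a tiling of side $2^n$ is NExpTime-hard, even when $n$ is a power of two.
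\end{proposition}

\section{Data VASS and integer reachability: Our main results}

\begin{definition}
A \emph{data VASS} with $k\geq1$ registers and $d\geq1$ counters consists of a finite set $Q$ of \emph{locations} and a finite set of \emph{transitions} $(q,\varphi,a_1,\dots,a_k,q')$. Here $q,q'\in Q$, the vectors $a_r\in\Z^d$ are written in binary, and the \emph{guard} $\varphi$ is a Boolean combination of equalities between the variables $x_1,\dots,x_k,x_1',\dots,x_k'$.
\end{definition}

A \emph{state} is a pair $(q,\nu)\in Q\times\D^k$. The transition above allows a \emph{step} from $(q,\nu)$ to $(q',\nu')$ whenever $(\nu,\nu')$ satisfies $\varphi$. The \emph{effect} of the step is the data vector
\[
\alpha\mapsto\sum_{r:\ \nu'(r)=\alpha}a_r .
\]
A \emph{run} $\rho$ is a sequence of consecutive steps. We write $|\rho|$ for their number and $\Delta(\rho)$ for the sum of their effects. The state at \emph{position} $i\in[0,|\rho|]$ is $(q_i,\nu_i)$, and $\rho[s,t]$ is the part of the run from position $s$ to position $t$. The run is \emph{over} $Y\subseteq\D$ if all $\nu_i$ belong to $Y^k$.

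\begin{example}\label{ex:one}
Take one location, two registers and one counter. The transition $\op{double}$ keeps both registers and has $a_1=-1$ and $a_2=2$. The transition $\op{shift}$ has no effect, copies the second register to the first, and loads the second with a value different from both old values. Starting from $(\alpha,\beta)$, fire $\op{double}$, then $\op{shift}$ to $(\beta,\gamma)$, then $\op{double}$ twice. The effect is $-1$ on $\alpha$, $0$ on $\beta$ and $4$ on $\gamma$.
\end{example}

\begin{definition}
An instance of \emph{integer reachability} consists of a data VASS, an initial and a final state, and data vectors $\mi,\mf$. It asks whether there is a \emph{witness}, that is, a run $\rho$ from the initial state to the final state with $\mi+\Delta(\rho)=\mf$.
\end{definition}

One may also allow empty registers, counters without data, and updates on values that are not stored. These features reduce to our definition in polynomial time. One extra register keeps a reserved value, which stands for ``empty'' and carries the counters without data. Further registers are loaded with the values that a transition updates. One may also list transitions by orbits under the permutations of $\D$, which amounts to using guards that specify all equalities. Our upper bounds allow arbitrary guards, and our lower bounds hold for transitions listed by orbits.

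Throughout, $D_0$ is the set of values that occur in the initial or final state or in the support of $\mi$ or $\mf$. We let $W$ be the maximum of $4$, $|Q|$, $k$, $d$ and the sums $\sum_r\|a_r\|$ over all transitions. Our first result is proved in Section~\ref{sec:bound}.

\begin{theorem}\label{thm:bound}
If there is a witness, then there is a witness over a set $Y\supseteq D_0$ with
\[
|Y|\leq 2|D_0|+W^{(14dk)^{k+1}} .
\]
\end{theorem}

It gives the upper bounds in the next two theorems (Section~\ref{sec:upper}). The matching lower bounds are the subject of Section~\ref{sec:lower}.

\begin{theorem}[Integer reachability for data VASS]\label{thm:main}
Integer reachability for data VASS is 2NExpTime-complete. Hardness holds even if $\mi=\mf=0$, all updates are in $\{-1,0,1\}$, and every transition is a single orbit.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For every fixed $k$, integer reachability for data VASS with $k$ registers is in NExpTime. For $k\geq12$ it is NExpTime-complete.
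\end{theorem}

\begin{corollary}\label{cor:ra}
Given two nondeterministic register automata over $\Sigma\times\D$, with $\Sigma$ finite, it is 2NExpTime-complete to decide whether some word accepted by the first is a permutation of a word accepted by the second.
\end{corollary}

We start by separating the shape of a run from the values that it uses.

\section{Equivalent formulation via stays}\label{sec:stays}

\begin{definition}
A \emph{stay} of a run is a value $\alpha$ together with a maximal nonempty interval of positions at which some register holds $\alpha$. Its \emph{length} is the number of these positions. Its \emph{weight} is the total effect on $\alpha$ of the steps that lead to these positions. Two different stays are \emph{neighbours} if a position of one and a position of the other differ by at most $1$.
\end{definition}

The run of Example~\ref{ex:one} has three stays: $\alpha$ on $[0,1]$, $\beta$ on $[0,4]$ and $\gamma$ on $[2,4]$. Their weights are $-1$, $0$ and $4$, and any two of them are neighbours.

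The following facts are immediate.
\begin{itemize}
\item $\Delta(\rho)(\alpha)$ is the sum of the weights of the stays with value $\alpha$.
\item Each position lies in at most $k$ stays, and neighbours have different values.
\item A stay of length $\ell$ has at most $k(\ell+2)$ neighbours, and its weight has norm at most $W\ell$.
\end{itemize}

\begin{lemma}\label{lem:relabel}
Assign new values to the stays of a run so that neighbours get different values. The result is a run with the same transitions, whose stays have the same intervals and weights as before.
\end{lemma}

\begin{proof}
Two entries of $(\nu_{i-1},\nu_i)$ belong either to the same stay or to neighbours. Both before and after the assignment, they are equal in the first case and different in the second. So the guards remain satisfied, and stays are neither split nor joined.\qed
\end{proof}

\section{Bounding the number of data values in a witness}\label{sec:bound}

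Put $e=14dk$ and $\ell_j=W^{e^j}$, and let $L=\ell_k$. A stay is \emph{long} if its length is at least $L$, and \emph{short} otherwise. As in \cite{GSAH19}, we remove one value at a time.

\begin{lemma}\label{lem:decrease}
Let $Y\supseteq D_0$ be finite with $|Y|>2|D_0|+L^{14d}$. If there is a witness over $Y$, then there is a witness over $Y\setminus\{\alpha\}$ for some $\alpha\in Y\setminus D_0$.
\end{lemma}

Since $L^{14d}\leq W^{e^{k+1}}$, this lemma implies Theorem~\ref{thm:bound}. Its proof combines two operations.
\begin{itemize}
\item \emph{Pump} shortens or lengthens a long stay, and the two changes have opposite effects. We use it to obtain a witness with few long stays.
\item \emph{Replace} exchanges values between short stays of equal weight, until two chosen values never meet and can be identified.
\end{itemize}

\subsection{The pump operator}

Within a long stay no state need repeat, because the other registers may keep receiving new values. We therefore cut the run at two states that are only similar, and repair the mismatch with Lemma~\ref{lem:relabel}.

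Call a stay of a run \emph{spanning} if it contains both end positions of the run, and \emph{interior} if it contains neither.

\begin{lemma}\label{lem:pump}
Let $z$ be a long stay of a run $\rho$ over $Y$. There is an interval $J$ inside $z$ such that the part $\sigma$ of $\rho$ on $J$ has the following property. There are runs $\sigma^-$ and $\sigma^+$ over $Y$ with the same end states as $\sigma$, integers $p>0$ and $\kappa$, and a data vector $\mg$ with $\|\mg\|\leq WL$, such that:
\begin{enumerate}
\item $|\sigma^\pm|=|\sigma|\pm p$ and $\Delta(\sigma^\pm)=\Delta(\sigma)\pm\mg$;
\item spanning stays of $\sigma$ remain spanning in $\sigma^\pm$, and stays that contain exactly one end position keep their lengths;
\item passing from $\sigma$ to $\sigma^\pm$ changes the sum of the squared lengths of the interior stays by $\pm\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: Choosing the interval.} Take the largest $j\in[1,k]$ for which some interval $J$ inside $z$ has $\ell_{k+1-j}$ positions and is contained in at least $j$ stays. The value $j=1$ qualifies because $z$ is long. Put $\ell=\ell_{k-j}$, so that $\ell\geq W$ and $|J|=\ell^e\leq L$.

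Every non-spanning stay of $\sigma$ has length less than $\ell$. Otherwise some $\ell$ consecutive positions of $J$ would lie in $j+1$ stays. This contradicts the choice of $j$ if $j<k$, and is impossible if $j=k$. From now on, positions and stays are those of $\sigma$.

{\bf Step 2: Choosing two cuts.} The \emph{candidates} are the positions $i\ell$ with $1\leq i\leq\ell^{e-1}-2$. They are at distance at least $\ell$ from each other and from both ends, and there are at least $\ell^{12dk}$ of them. The \emph{profile} of a candidate $s$ records the location $q_s$, the equalities between the entries of $\nu_s$, and one label for each register. The label is $*$ if the stay held in that register is spanning. Otherwise it is the length and the weight of the part of that stay up to and including $s$. The number of profiles is at most
\[
|Q|\cdot k^k\cdot\bigl(1+(\ell-1)(2\ell^2+1)^d\bigr)^k\leq\ell^{1+k+(3d+1)k}\leq\ell^{6dk}.
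\]
So some set $S$ of at least $\ell^{6dk}$ candidates has a common profile. For $s\in S$, let $X_s$ be the set of values held at the positions $s-\ell+1,\dots,s$. Then $|X_s|\leq k\ell$. We claim that there are $s<t$ in $S$ such that, for every register $r$,
\begin{equation}\label{eq:apart}
\nu_s(r)=\nu_t(r)\qquad\text{or}\qquad\bigl(\nu_t(r)\notin X_s\text{ and }\nu_s(r)\notin X_t\bigr).
\end{equation}

Put $h=4k^2\ell\leq\ell^4$, so that $|S|\geq2h^k$. Choose a maximal set $I$ of registers such that the valuations at some $S'\subseteq S$ with $|S'|\geq|S|/h^{|I|}$ all agree on $I$. Then $|S'|\geq2$. By maximality, a given value occurs in a given register outside $I$ at fewer than $|S'|/h$ positions of $S'$. Hence, for each $s\in S'$, fewer than $k\cdot k\ell\cdot|S'|/h=|S'|/4$ positions $t\in S'$ have $\nu_t(r)\in X_s$ for some $r\notin I$. This excludes fewer than $|S'|^2/4\leq\binom{|S'|}{2}$ unordered pairs. Any remaining pair satisfies~\eqref{eq:apart}.

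{\bf Step 3: Cutting and joining.} In the prefix $\sigma[0,s]$, give the value $\nu_t(r)$ to the stay held in register $r$ at position $s$, for every $r$. As $\nu_s$ and $\nu_t$ satisfy the same equalities, this is well defined, and different stays at $s$ get different values.

A spanning stay keeps its value by~\eqref{eq:apart}, since that value belongs to $X_t$. So a stay whose value changes has length less than $\ell$. The old values of its neighbours in the prefix are then in $X_s$, whereas its new value is not. By Lemma~\ref{lem:relabel} we obtain a run. It starts in the first state of $\sigma$ and ends in $(q_t,\nu_t)$. Appending $\sigma[t,|\sigma|]$ gives $\sigma^-$.

Symmetrically, in the prefix $\sigma[0,t]$ give the values of $\nu_s$ to the stays at position $t$. Appending $\sigma[s,|\sigma|]$ gives $\sigma^+$.

{\bf Step 4: Checking the properties.} Let $\Lambda_s$ be the data vector contributed, up to position $s$, by the non-spanning stays that contain $s$. Define $\Lambda_t$ likewise. Since the profiles agree, the first relabelling turns the contribution $\Lambda_s$ into $\Lambda_t$, and the second turns $\Lambda_t$ into $\Lambda_s$. So property~1 holds with
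\[
p=t-s,\qquad\mg=\Delta(\sigma[s,t])+\Lambda_s-\Lambda_t,\qquad\|\mg\|\leq W(p+2\ell)\leq WL .
\]
A non-spanning stay that meets $[s,t]$ is interior, which gives property~2.

No non-spanning stay contains both $s$ and $t$. Let $x$ and $y$ be non-spanning stays held in the same register at $s$ and at $t$. Their parts up to the respective cuts have equal lengths. In $\sigma^-$ the beginning of $x$ is joined to the end of $y$, giving a stay as long as $y$. In $\sigma^+$ the beginning of $y$ is joined to the end of $x$, giving a stay as long as $x$. Thus, as far as lengths are concerned, $\sigma^-$ loses exactly the stays whose last position is in $[s,t-1]$, and $\sigma^+$ gains a copy of each of them. Property~3 holds with $\kappa$ the sum of their squared lengths.\qed
\end{proof}

If there are many long stays, then some of the pumps cancel. We use this to concentrate length in a few stays.

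\begin{lemma}\label{lem:few}
Let $N=|Y|$, and let $m$ satisfy $2^m>(2mWL+1)^{dN}$. If there is a witness over $Y$, then there is one with fewer than $km$ long stays.
\end{lemma}

\begin{proof}
Let $\Phi(\rho)$ be the sum of the squared lengths of all stays of $\rho$. Among the finitely many shortest witnesses over $Y$, choose $\rho$ with $\Phi(\rho)$ maximal. Suppose that it has at least $km$ long stays.

Each position lies in at most $k$ stays, so the stays can be split into $k$ families of pairwise disjoint intervals. We thus find pairwise disjoint long stays $z_1,\dots,z_m$. Lemma~\ref{lem:pump} gives $J_i,\sigma_i^\pm,p_i,\kappa_i,\mg_i$ for each of them. The subset sums of $\mg_1,\dots,\mg_m$ take at most $(2mWL+1)^{dN}$ values, so two of them coincide. Hence $\sum_i\varepsilon_i\mg_i=0$ for some $\varepsilon_i\in\{-1,0,1\}$, not all zero.

Obtain $\rho'$ from $\rho$ by substituting $\sigma_i^+$ on $J_i$ when $\varepsilon_i=1$, and $\sigma_i^-$ when $\varepsilon_i=-1$. Obtain $\rho''$ by the opposite choices. Both are witnesses over $Y$. Since $|\rho'|+|\rho''|=2|\rho|$, both are shortest.

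The stays interior to the intervals $J_i$ change $\Phi$ by $\sum_i\varepsilon_i\kappa_i$ in $\rho'$, and by the opposite amount in $\rho''$. Every other stay $x$ changes its length by $\delta_x=\sum_{i:\,J_i\subseteq x}\varepsilon_ip_i$ in $\rho'$, and by $-\delta_x$ in $\rho''$. Therefore
\[
\Phi(\rho')+\Phi(\rho'')=2\Phi(\rho)+2\sum_x\delta_x^2 .
\]
But $\delta_{z_i}=\varepsilon_ip_i$ is nonzero for some $i$. This contradicts the maximality of $\Phi(\rho)$.\qed
\end{proof}

\subsection{The replace operator}

Two values can be identified only if their stays are never neighbours. The next lemma shows that, for most values, short stays can be moved out of the way.

\begin{lemma}\label{lem:replace}
Let $Y$ be as in Lemma~\ref{lem:decrease}, and let $\rho$ be a witness over $Y$. One can mark at most $|Y|/2$ values, including all of $D_0$, so that the following holds. If $\alpha\neq\beta$ are unmarked values of $Y$, and no long stay of $\alpha$ is a neighbour of a long stay of $\beta$, then there is a witness over $Y\setminus\{\alpha\}$.
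\end{lemma}

\begin{proof}
Put $B=L^3$, $\tau=L^{3d}$ and $C=4\tau B$. A short stay has fewer than $B$ neighbours, and short stays have at most $\tau$ different weights.

{\bf Step 1: Marking.} For each weight $w$ of a short stay, rank the values of $Y\setminus D_0$ by decreasing number of short stays of weight $w$. Split the first $BC$ values into $B$ \emph{groups} of size $C$. The \emph{pool} of such a group is the set of short stays of weight $w$ whose value is in the group.

Mark $D_0$ and all values in all groups. Also mark a value $\gamma$ if, in some pool, more than a quarter of the stays have a neighbour with value $\gamma$. Each pool causes at most $4B$ marks of this second kind. The number of marked values is at most
\[
|D_0|+\tau B(C+4B)\leq|D_0|+8L^{6d+6}\leq|Y|/2 .
\]
The same estimate shows that there are enough values to form the groups.

{\bf Step 2: Exchanging values.} Let $\alpha,\beta$ be as in the statement. Call the short stays with value $\alpha$ or $\beta$ \emph{displaced}, and let $n_w$ be the number of displaced stays of weight $w$. By the ranking, every pool for $w$ has at least $Cn_w/2$ stays. Call a stay of a pool \emph{available} if none of its neighbours has value $\alpha$ or $\beta$ in $\rho$. As $\alpha$ and $\beta$ are unmarked, every pool for $w$ has at least $Cn_w/4=\tau Bn_w$ available stays.

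We choose a \emph{partner} for each displaced stay, in order of nondecreasing $n_w$. Let $x$ be the next displaced stay, and let $w$ be its weight. Since $x$ has fewer than $B$ neighbours, some group for $w$ contains none of their current values. Fewer than $\tau n_w$ partners have been chosen so far. Together with their neighbours, they make up fewer than $\tau Bn_w$ stays. So the pool of this group has an available stay $y$ that is neither an earlier partner nor a neighbour of one. We make $y$ the partner of $x$, give $x$ the value of $y$, and give $y$ the value $\beta$.

When all displaced stays have been treated, we give the value $\beta$ to the long stays of $\alpha$. Now $\alpha$ no longer occurs.

{\bf Step 3: The result is a witness.} The stays with final value $\beta$ are the partners and the long stays that had value $\alpha$ or $\beta$. Two partners are not neighbours by construction. A partner is not a neighbour of such a long stay, because it is available. Two such long stays are not neighbours, either by assumption or because they had the same value.

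Now take two neighbours whose final values differ from $\beta$. If neither is displaced, then both have kept their values. Otherwise, consider the last of the two to be treated as a displaced stay. At that moment the other one already had its final value, and we avoided that value. So Lemma~\ref{lem:relabel} applies and yields a run.

Stays with values in $D_0$ were not changed, so the end states are the same. A value other than $\alpha,\beta$ gains a stay of equal weight for each stay that it loses. The new effect on $\beta$ is $\Delta(\rho)(\alpha)+\Delta(\rho)(\beta)$. Both terms are zero, as $\alpha,\beta\notin D_0$. Hence the effect of the run is unchanged.\qed
\end{proof}

\subsection{The decrease transformation}

\begin{proof}[of Lemma~\ref{lem:decrease}]
Let $N=|Y|$ and $m=\lfloor N^2/(32k^2)\rfloor$. From $N\geq L^{14}$ we get $2mWL+1\leq N^3$ and $N/\log_2N\geq\sqrt N\geq W^7>192dk^2$. Therefore
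\[
m\geq N^2/(64k^2)>3dN\log_2N,
\]
and Lemma~\ref{lem:few} gives a witness $\rho$ over $Y$ with fewer than $km$ long stays.

A stay $x$ has at most $2k$ neighbours that begin no later than $x$, since each of them contains the first position of $x$ or the preceding one. So $\rho$ has fewer than $2k^2m\leq N^2/16$ pairs of long stays that are neighbours. Lemma~\ref{lem:replace} leaves at least $N/2$ values unmarked, and these form at least $N^2/16$ pairs. One of the pairs satisfies the hypothesis of that lemma.\qed
\end{proof}

\section{Integer reachability is in 2NExpTime}\label{sec:upper}

Let $N$ be the bound of Theorem~\ref{thm:bound}, and fix any set $Y\supseteq D_0$ of size $N$. Permutations of $\D$ that fix $D_0$ pointwise map witnesses to witnesses. So there is a witness if and only if there is one over $Y$.

Runs over $Y$ are the walks in a finite graph with vertex set $Q\times Y^k$. Its edges are the steps, labelled by their effects in $\Z^{dN}$. The graph can be constructed in time polynomial in $N^k$ and the size of the input, and we apply Proposition~\ref{prop:zvass} to it. The number $N^k$ is at most doubly exponential in the size of the input, and at most singly exponential when $k$ is fixed. This proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:fixed}.

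\section{Integer reachability is 2NExpTime-hard}\label{sec:lower}

The reduction has three parts. We first show how a run can attach tags to data values and have their consistency checked afterwards. We then use tags to simulate variables with a doubly exponential range. Finally, we use these variables to check a tiling.

All registers will hold pairwise different values at all times. Besides changing the location, a transition does at most one of two things. It adds $1$ or $-1$ to one counter of the value in one register, or it loads one register with a value that no register currently holds. Each such transition is a single orbit. We describe data VASS as nondeterministic programs over these instructions. The command $\op{guess}\ r$ loads register $r$ twice in succession, so it can produce any value not held by another register.

\subsection{Auditing claims}

Fix a block of counters and a finite linearly ordered set $V$ of \emph{tags}. Each tag $v$ has a \emph{code} $\theta(v)$, which is a nonzero vector of natural numbers indexed by the block. We assume that, for some number $K\geq1$, every $w\in V$ has a linear form $\delta_w$ with
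\begin{equation}\label{eq:convex}
\delta_w(\theta(w))=0,\qquad 1\leq\delta_w(\theta(v))\leq K\quad\text{for all }v\neq w .
\end{equation}
A \emph{claim} $(\alpha,v)$ adds $\theta(v)$ to the counters of $\alpha$. Fix $R\geq K|V|$ and two registers $r,r'$. The \emph{audit} of the block is the following program.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\>{\bf for} each $u\in V$, in increasing order: \qquad (\emph{round} $u$)\\
\>\>$\op{guess}\ r$\\
\>\>{\bf repeat} any number of times, possibly zero:\\
\>\>\>subtract $\theta(u)$ from the value in $r$\\
\>\>\>{\bf for} each $v\in V$ with $v>u$:\\
\>\>\>\>$\op{guess}\ r'$; \ claim $v$ for the value in $r'$, $R$ times; \ $\op{guess}\ r'$
\end{tabbing}

In an execution, let $\alpha_u$ be the value of $r$ in round $u$, and let $\lambda_u$ be the number of repetitions. Call $u$ \emph{active} if $\lambda_u>0$.

\begin{lemma}\label{lem:audit}
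Suppose that the block is changed only by a sequence of claims followed by one audit.
\begin{enumerate}
\item If the total effect on the block is zero, then the values $\alpha_u$ of the active tags are pairwise different, and every claim has the form $(\alpha_v,v)$ with $v$ active.
\item Let $(\beta_v)_{v\in V}$ be pairwise different values. Suppose that no register holds them when the audit starts, and that no register other than $r,r'$ holds them during it. If all earlier claims have the form $(\beta_v,v)$, then the audit can be executed so that the total effect on the block is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, count claims with multiplicity, including those made by the audit. Every value $\alpha$ satisfies
\begin{equation}\label{eq:balance}
\sum_{\text{claims }(\alpha,v)}\theta(v)=\sum_{u:\ \alpha_u=\alpha}\lambda_u\,\theta(u).
\end{equation}
Codes are nonnegative and nonzero, so claims occur only on values $\alpha_u$ with $u$ active. For each such value $\alpha$, let $\lead(\alpha)$ be a tag $u$ with $\alpha_u=\alpha$ and $\lambda_u$ maximal. Call the remaining active tags \emph{secondary}. Let $\mu$ be the largest $\lambda_u$ of a secondary tag, or $0$ if there is none. Call a claim $(\alpha,v)$ \emph{wrong} if $v\neq\lead(\alpha)$.

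Apply $\delta_{\lead(\alpha)}$ to~\eqref{eq:balance} and sum over these values $\alpha$. On the left, a wrong claim contributes at least $1$, and any other claim contributes $0$. On the right only secondary tags contribute, each at most $K\mu$. So there are at most $K(|V|-1)\mu$ wrong claims.

Suppose that $\mu>0$. Take a secondary tag with $\mu$ repetitions and the lead of its value, and name these two tags $u<v$. Then $\alpha_u=\alpha_v$ and $\lambda_u\geq\mu$. Round $u$ makes at least $R\mu$ claims with tag $v$. They are made on values different from $\alpha_v$, because $r$ and $r'$ hold different values. So they are all wrong. As $R\mu>K(|V|-1)\mu$, this is a contradiction. Hence $\mu=0$, and there are neither secondary tags nor wrong claims.

For part~2, load $\beta_u$ in round $u$. It carries a nonnegative integer multiple of $\theta(u)$, and we repeat the loop until it carries zero. We make each claim with tag $v>u$ on $\beta_v$, and use the second $\op{guess}\ r'$ to load an unused value. Later rounds do not touch $\beta_u$.\qed
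\end{proof}

\subsection{Variables with a doubly exponential range}\label{sec:vars}

Let $M_j=2^{2^j}$, so that $M_{j+1}=M_j^2$. A \emph{variable of level $j$} has its own register, its own block of counters, and the tags $0,\dots,M_j-1$. We use ten variables on each level $0,\dots,n$. All audits share two further registers $r,r'$.

On level $0$ the codes are $(1,0)$ and $(0,1)$, with $K=1$ and $R=2$. On level $j+1$ we write a tag as $aM_j+b$ with \emph{digits} $a,b\in[0,M_j-1]$, and put
\[
\theta(aM_j+b)=(1,\ a,\ b,\ a^2+b^2).
\]
For fixed digits $a',b'$, the quantity $(a-a')^2+(b-b')^2$ is a linear form in this code. So~\eqref{eq:convex} holds with $K=2M_j^2$, and we take $R=2M_j^4$.

A variable $x$ of level $j$ is \emph{sound} in a run if there is a map $\val_x:\D\to[0,M_j-1]$ with $\val_x(\alpha)=v$ for every claim $(\alpha,v)$ on its block. The \emph{content} of a sound variable is the image under $\val_x$ of the value in its register. On each level we implement the \emph{operations}
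\[
x:=*,\qquad x:=0,\qquad x:=x+1\bmod M_j,\qquad\text{test }x=0,\qquad\text{test }x=y .
\]
The first is a $\op{guess}$ of the register of $x$. Copying $x$ to $y$ is done by $y:=*$, followed by a test that blocks unless $x=y$.

\subsubsection{Level $0$.} To read $x$, the program chooses a bit and claims it for the value in the register of $x$. To write a bit, it guesses the register and then claims the bit. This gives all operations by programs of constant size, which are correct if the variables are sound. An audit is written out in full. It has constant size and uses no other variable.

\subsubsection{Level $j+1$.} Let $a,b,s,s'$ be variables of level $j$, and number the counters of a block of level $j+1$ from $1$ to $4$. To claim the tag with digits $a,b$ for the value in a register, add $1$ to counter~$1$ and execute

\begin{tabbing}
\qquad\=\quad\=\kill
\>$s:=0$; \ {\bf while} $s\neq a$:\\
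\>\>add $1$ to counter $2$; \ $s:=s+1$; \ $s':=0$\\
\>\>{\bf while} $s'\neq a$: \ \{add $1$ to counter $4$; \ $s':=s'+1$\}
\end{tabbing}

\noindent Then do the same with $b$ in place of $a$ and counter~$3$ in place of counter~$2$. A code is subtracted in the same way.

To \emph{read} a variable $x$ of level $j+1$ into $a,b$, execute $a:=*$ and $b:=*$, and make this claim for $x$. To \emph{write} $a,b$ to $x$, guess the register of $x$ and make the claim. The operations of level $j+1$ now reduce to two-digit arithmetic. They need at most four variables of level $j$ for digits, in addition to $s,s'$.

An audit of level $j+1$ uses the ten variables of level $j$. Two hold $u$, two hold $v$, two serve as $s,s'$, and four drive nested loops with $M_j^4$ iterations of two claims each. The tags $v>u$ are enumerated by copying $u$ to $v$ and incrementing $v$ until it overflows.

\subsubsection{Subroutines.} Expanding all operations in place would give a program of exponential size. So, for $j\geq1$, each operation of level $j$ with each choice of arguments is a subroutine. It uses only operations of level $j-1$. Apart from its result, it changes only variables of levels below $j$. At most one subroutine of each level is in progress at any time, so one return address per level suffices. We store these addresses in binary, in additional variables of level $0$ that are read and written in place. The program then has polynomial size.

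\subsection{Encoding a tiling}\label{sec:tiling}

Take a tiling instance with parameter $n$. Add one variable $z$ of level $n+1$, whose tags represent the cells $(a,b)$ of the torus of side $M_n$. Add also one counter $c_t$ for each tile $t$.

A \emph{lookup} of a cell $(a,b)$ writes $a,b$ to $z$, chooses a tile $t$ as its answer, and adds $1$ to the counter $c_t$ of the value in the register of $z$. The \emph{main program} uses variables of level $n$ to enumerate all cells. It looks up $(a,b)$, $(a+1,b)$ and $(a,b+1)$, and blocks unless the answers satisfy $H_1$ and $H_2$. It checks the initial word in the same way.

We extend the audit of $z$ as follows. Round $u$ begins by choosing a tile $f(u)$. Each repetition in that round may subtract $1$ from the counter $c_{f(u)}$ of the value in $r$. Here and in the main program, chosen tiles are remembered by using separate copies of the code.

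The complete program runs the main program and then audits every variable once, in decreasing order of levels. It guesses all registers before each audit and at the very end. The initial and final states have the same valuation, consisting of pairwise different values, and $\mi=\mf=0$.

\begin{lemma}\label{lem:reduction}
This instance has a witness if and only if there is a tiling of side $M_n$.
\end{lemma}

\begin{proof}
Suppose that there is a tiling. Choose pairwise different values $\beta_{x,v}$ for all variables $x$ and their tags $v$, outside the initial valuation. Run the program so that $x$ holds $\beta_{x,v}$ whenever its intended content is $v$, and answer lookups according to the tiling. Before each audit, fill the registers with unused values.

An audit makes claims only on its own block and on blocks that are audited later. So Lemma~\ref{lem:audit}(2) clears the blocks one after another. In round $u$ of the audit of $z$, choose the tile of cell $u$. The round has at least as many repetitions as there were lookups of $u$, so it can also clear the tile counter of $\beta_{z,u}$. The last guesses restore the initial valuation.

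Conversely, take a witness. The audits of level $0$ come last and contain no calls. They are therefore executed exactly once, however the earlier subroutines returned. By Lemma~\ref{lem:audit}(1), no value is claimed with two different tags on the same block of level $0$. So all variables of level $0$ are sound. In particular, every subroutine returns to its caller.

Assume that the variables of levels up to $j$ are sound, and that the operations of level $j$ act correctly on their contents. Then the claims of level $j+1$ add exactly the intended codes, and the audits of level $j+1$ follow the audit program. Lemma~\ref{lem:audit}(1) shows that the variables of level $j+1$ are sound. Reading and writing them is therefore correct, and so are their operations. By induction, the main program performs the intended lookups, and Lemma~\ref{lem:audit}(1) applies to $z$.

Consider a lookup of a cell $u$ with answer $t$. It was made on the value $\alpha_u$ from the audit of $z$, and $u$ is active. No other active round uses $\alpha_u$. So the only tile counter of $\alpha_u$ that is ever decremented is $c_{f(u)}$, and hence $t=f(u)$. All checks of the main program succeeded, so $f$ is a tiling.\qed
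\end{proof}

Proposition~\ref{prop:tiling} and Lemma~\ref{lem:reduction} complete the proof of Theorem~\ref{thm:main}.

\begin{remark}
Every cell is looked up, so every witness uses at least $M_n^2$ data values. With a single tile compatible with itself, we obtain positive instances of size polynomial in $n$ that need $2^{2^{n+1}}$ values. The double exponential in Theorem~\ref{thm:bound} is therefore necessary.
\end{remark}

The lower bound of Theorem~\ref{thm:fixed} uses the same program with different codes. It is proved in Appendix~\ref{app:fixed}, and Corollary~\ref{cor:ra} in Appendix~\ref{app:ra}.

\section{Conclusion}

Integer reachability is in NP for VASS without data and for unordered data nets without registers. We have shown that it is 2NExpTime-complete for data VASS, which combine the two, and NExpTime-complete with a fixed number of at least twelve registers. We did not optimize this constant, and we leave open the exact complexity for fewer registers. Another question is whether the method extends to counters indexed by tuples of values. There a stay no longer has a weight that is independent of the values of its neighbours, so the replace operator would have to change.

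\appendix
\section{Appendix}

\subsection{Proof of the lower bound in Theorem~\ref{thm:fixed}}\label{app:fixed}

We reduce from tilings of side $2^n$ with $n=2^h$. This side is $M_h$, so we use the levels $0,\dots,h$ and a variable $z$ of level $h+1$.

A tag $v$ of level $j$ is now viewed as a string of $2^j$ bits $v_i$. Its block has a counter $(i,b)$ for every bit position $i$ and every $b\in\{0,1\}$. The code $\theta(v)$ is $1$ on the counters $(i,v_i)$ and $0$ elsewhere. The Hamming distance from a fixed tag is a linear form in the code, so~\eqref{eq:convex} holds with $K=2^j$. Level $0$ is unchanged. On level $j+1$ we keep $R=2M_j^4$, which is at least $2^{j+1}M_j^2=K|V|$.

A \emph{scan} of a variable goes through the bit positions, least significant first. At position $i$ it chooses a bit $b$ and increments the counter $(i,b)$ of the value in the variable's register. A scan is thus a claim, and it reads the content if the variable is sound. By one scan, or two interleaved scans with a carry kept in the location, the program tests $x=0$, $x=y$ and $y=x+1\bmod M_j$. An assignment is a guess followed by such a test. An increment goes through the spare variable $s$. Each operation has $O(n)$ transitions and uses no variable of another level. We expand all operations in place, so no return addresses are needed.

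Lookups and audits must also add or subtract the code of a tag of level $j+1$ whose digits are in variables $a,b$ of level $j$. They scan $b$ and $a$, and for each chosen bit they update the corresponding counter of level $j+1$ as well. With these changes we use the program of Section~\ref{sec:tiling}. It has polynomial size.

The main program needs only the ten registers of level $h$ and the register of $z$. An audit of level $j+1$ needs only $r,r'$ and the ten registers of level $j$. No register content is carried from one of these phases to the next. So all levels can share the same ten registers, and $z$ can use $r$. This makes twelve registers, while the blocks of counters remain separate.

Lemma~\ref{lem:audit} does not depend on the registers through which the earlier claims were made. The proof of Lemma~\ref{lem:reduction} therefore applies, with the content of a variable considered only during the phases that use it. For $k>12$ we add idle registers.\qed

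\subsection{Proof of Corollary~\ref{cor:ra}}\label{app:ra}

For the upper bound, build a data VASS with one counter for each $\sigma\in\Sigma$. It simulates the first automaton on a guessed word, and for each letter $(\sigma,\alpha)$ adds $1$ to counter $\sigma$ of $\alpha$. It then simulates the second automaton on another guessed word, subtracting instead of adding. Finally it moves to a fixed state. The total effect is zero exactly when the two words are permutations of each other.

For the lower bound, take the instance of Section~\ref{sec:tiling}. Its target effect is zero, so by symmetry any initial valuation with pairwise different values will do. The proof of Lemma~\ref{lem:reduction} obtains a tiling without using the final valuation.

The first automaton fills its registers by reading letters $(\#,\alpha)$ with pairwise different values. It then follows the program and accepts at its final location. It reads $(\#,\alpha)$ when a register is loaded with $\alpha$. It reads $(c^+,\alpha)$ or $(c^-,\alpha)$ when counter $c$ of $\alpha$ is incremented or decremented. For a transition that only changes the location, it reads $\#$ with the value of its first register.

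The second automaton accepts all concatenations of words of the forms $(\#,\alpha)$ and $(c^+,\alpha)(c^-,\alpha)$. A word of the first automaton has a permutation accepted by the second exactly when the corresponding run has effect zero.\qed

\end{document}
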